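# Symmetric Reeb orbits and invariant surfaces of section on the three-sphere, by averaging and counting intersections

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give short proofs of S. Kim's theorems on Reeb flows on the tight three-sphere that are reversed by an involution. The criterion for a symmetric orbit to span an invariant disk-like global surface of section is reduced to the known criterion without symmetry by averaging a closed one-form. An unknotted symmetric orbit is found from the fact that two lines in the projective plane meet once. We need no index theory for chords, no Fredholm theory for punctured or real curves, and no generic almost complex structure.

## 1. Introduction

This article simplifies the proofs of the main results of [Kim] on reversible Reeb flows. Let $\lambda_0=\frac12\sum_j(x_jdy_j-y_jdx_j)$ on $\mathbb C^2$. We consider contact forms $\lambda=f\lambda_0|_{S^3}$ with $f>0$. Up to diffeomorphism, these are all the tight contact forms on $S^3$. We write $\xi=\ker\lambda$, and denote the Reeb vector field by $R$ and its flow by $\phi^t$. The form is *non-degenerate* if no periodic orbit has $1$ as a transverse Floquet multiplier. It is *dynamically convex* if all periodic orbits have Conley–Zehnder index $\mu_{\rm CZ}\ge3$. A *Hopf orbit* is a simply covered unknotted periodic orbit with self-linking number $-1$.

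A *real tight three-sphere* is a triple $(S^3,\lambda,\rho)$ in which $\rho$ is a smooth involution with $\rho^*\lambda=-\lambda$ and $\mathrm{Fix}(\rho)\neq\emptyset$. By Smith theory $\mathrm{Fix}(\rho)$ is a circle. We have $\rho\circ\phi^t\circ\rho=\phi^{-t}$. A periodic orbit is *symmetric* if $\rho$ preserves its trace.

A *disk-like global surface of section* is an embedded closed disk, at least $C^1$ up to the boundary, with three properties: its boundary is a periodic orbit, its interior is transverse to $R$, and every other trajectory meets it infinitely often in both time directions. It is *invariant* if $\rho$ maps it to itself.

**Example 1.1.** Let $f=1$, let $\rho$ be complex conjugation, and let $P=\{z_2=0\}$. The map $\theta=\frac1{2\pi}\arg z_2\colon S^3\setminus P\to\mathbb R/\mathbb Z$ satisfies
$$d\theta(R)>0,\qquad \theta\circ\rho=-\theta. \tag{1.1}$$
The closures of $\theta^{-1}(0)$ and $\theta^{-1}(1/2)$ are invariant disk-like global surfaces of section.

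We prove the following three statements. They are Theorems 1.2, 1.4 and 1.6 in the arXiv version of [Kim].

**Theorem 1.2 (Kim).** *Let $(S^3,\lambda,\rho)$ be a real tight three-sphere with $\lambda$ non-degenerate or dynamically convex. For a simply covered symmetric periodic orbit $P$ the following are equivalent.*

1. *$P$ bounds an invariant disk-like global surface of section.*
2. *$P$ is a Hopf orbit, $\mu_{\rm CZ}(P)\geq3$, and $P$ has non-zero linking number with every periodic orbit of index $2$.*

*When they hold, $P$ bounds two such disks whose union is an embedded two-sphere containing $\mathrm{Fix}(\rho)$.*

The other two statements concern the involutions
$$\rho(z_1,z_2)=(e^{i\vartheta_1}\bar z_1,e^{i\vartheta_2}\bar z_2). \tag{1.2}$$

**Theorem 1.3 (Kim).** *Let $(S^3,\lambda,\rho)$ be a real tight three-sphere with $\rho$ as in (1.2). If $\lambda$ is non-degenerate and every Hopf orbit of index $2$ is symmetric, then there is a symmetric Hopf orbit of index $2$, $3$ or $4$. If $\lambda$ is dynamically convex, possibly degenerate, then there is one of index $3$ or $4$.*

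**Theorem 1.4 (Kim).** *Let $(S^3,\lambda,\rho)$ be a real tight three-sphere with $\rho$ as in (1.2). Suppose that $\lambda$ is dynamically convex, or that it is non-degenerate and has no Hopf orbit of index $2$. Then some symmetric periodic orbit of index $3$ or $4$ bounds an invariant disk-like global surface of section. The number of simply covered symmetric periodic orbits is two or infinite, and it is infinite if some periodic orbit is not symmetric.*

Earlier, Frauenfelder and Kang [FK] had constructed invariant global surfaces of section in the dynamically convex case, using real holomorphic curves. As in [Kim], the starting point for Theorem 1.2 is the following result, in which no symmetry appears.

**Theorem 1.5** ([HS, Theorem 1.3], [Hr1, Theorem 1.7]). *If $\lambda$ is non-degenerate or dynamically convex, then a simply covered periodic orbit bounds a disk-like global surface of section exactly when it satisfies condition (2) of Theorem 1.2.*

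**Remark 1.6.** To obtain invariance, Kim follows [FvK]. He takes a fast holomorphic plane from the proof of Theorem 1.5 and deforms the almost complex structure to an anti-invariant one. This needs automatic transversality and a compactness theorem for fast planes, and a further limit of curves in the degenerate case.

We use only the statement of Theorem 1.5. We average a closed one-form along the flow, average it over $\rho$, and integrate it to a map satisfying (1.1). Constructing sections from closed one-forms and blowing up the boundary orbit are classical ideas of Schwartzman [Sch] and Fried [Fr]; see also [Hr2]. The observation here is that they are compatible with $\rho$.

**Remark 1.7.** Kim's proof of Theorem 1.3 is a real version of the arguments in [HWZ3, HWZ4]. It starts from planes in an ellipsoid. It then uses an equivariant implicit function theorem, generic transversality for half-spheres, Robbin–Salamon indices, and index estimates throughout a bubbling-off tree.

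We replace these by two intersection arguments. Lines through a common point are otherwise disjoint, and with the loop theorem this gives unknotted orbits (Lemma 4.3). Lines through different points meet once, and with the pigeonhole principle this bounds the number of these orbits and their indices (Lemma 4.4).

Degenerating Gromov's spheres to find Reeb orbits is an established method [HWZ5, GZ]. So is estimating linking numbers of ends by their windings [HWZ2, Hu]. Cioba and Wendl [CW] also obtain unknotted orbits from intersection theory, but use generic almost complex structures. I have not found Lemmas 4.3 and 4.4 in the literature.

**Further discussion.** For Theorem 1.4, Kim uses a sharpening of Theorem 1.5 that is read off from its proof. Proposition 4.7 makes this unnecessary. The variants in [Kim] with an additional cyclic symmetry are not treated here.

## 2. Preliminaries

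The proof of Theorem 1.2 does not use Subsection 2.3.

### 2.1. Rotation number and Conley–Zehnder index

Orient $S^3$ by $\lambda\wedge d\lambda$. Fix a nowhere vanishing section $Z$ of $\xi$ and a $d\lambda$-compatible complex structure $J$ on $\xi$. The *rotation number* $\mathrm{rot}(P)$ of a periodic orbit is the mean number of turns per period that the linearized flow makes in the frame $(Z,JZ)$. For the $m$-fold cover we have $\mathrm{rot}(P^m)=m\,\mathrm{rot}(P)$.

For degenerate orbits $\mu_{\rm CZ}$ denotes, as usual, the lower semicontinuous extension. The geometric description of the index [Hr1, §2.1] gives, for $k\in\mathbb Z$,
$$\mu_{\rm CZ}(P)\ge 2k+1\iff \mathrm{rot}(P)>k. \tag{2.1}$$
If $P$ is non-degenerate, then $\mu_{\rm CZ}(P)=\lfloor \mathrm{rot}(P)\rfloor+\lceil \mathrm{rot}(P)\rceil$.

### 2.2. Self-linking number

The self-linking number $sl(K)$ of a knot transverse to $\xi$ is its linking number with its push-off along $Z$. Around a simply covered orbit $Q$ we use *tubular coordinates* $(\tau,z)\in\mathbb R/\mathbb Z\times\mathbb C$, obtained by exponentiating the frame $(Z,JZ)$ along $Q$. A loop $t\mapsto(kt,U(t))$ with $U$ nowhere zero has linking number
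$$k\,sl(Q)+\mathrm{wind}(U) \tag{2.2}$$
with $Q$. We use two classical facts.

* The number $sl(K)$ is odd, and $sl(K)\le-1$ if $K$ is unknotted (Bennequin [Be]).
* If a non-contractible loop in a punctured tubular neighborhood of a knot $K$ is contractible in $S^3\setminus K$, then $K$ is unknotted. This follows from the loop theorem [Rol, §4B].

### 2.3. Pseudoholomorphic curves

In an almost complex four-manifold, two proper connected holomorphic curves with different images have isolated intersections. Each intersection has positive index, equal to one exactly when it is transverse. The local intersection number persists under small perturbations [MS, Appendix E].

**Theorem 2.1** (Gromov [Gr, 2.4.A]). *For every almost complex structure on $\mathbb{CP}^2$ compatible with the Fubini–Study form, two distinct points lie on a unique holomorphic sphere of degree one. This sphere is embedded and depends continuously, in the $C^\infty$ topology, on the two points.*

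Now let $\lambda$ be non-degenerate. Let $a$ be the first coordinate on $\mathbb R\times S^3$, and extend $J$ to the translation-invariant structure with $J\partial_a=R$. Far enough out, an end of a finite energy curve asymptotic to $Q^m$ can be parametrized in tubular coordinates as
$$(s,t)\mapsto(s,mt,U(s,t)),\qquad t\in\mathbb R/\mathbb Z. \tag{2.3}$$
Here $U$ tends to $0$ with its derivatives as $s\to+\infty$ (positive end) or $s\to-\infty$ (negative end) [HWZ1].

**Theorem 2.2** ([Si, Theorem 2.2 and its corollaries], [HWZ2, §3]). *Let $U$ and $U'$ describe two ends of the same sign at $Q^m$, where $U\equiv0$ is allowed. If $V=U'-U$ is not identically zero, then $V(s,\cdot)$ has no zeros for large $|s|$. Its winding number is then at most $m\,\mathrm{rot}(Q)$ for positive ends and at least $m\,\mathrm{rot}(Q)$ for negative ends. Moreover, a connected somewhere injective finite energy curve is embedded outside a compact set.*

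**Theorem 2.3** ([BEHWZ, Theorem 10.2]). *Let $X$ be a symplectic four-manifold that is compact apart from an end $((-\infty,0]\times S^3,d(e^a\lambda))$. Equip it with a compatible almost complex structure equal to $J$ on the end. Let $S_n\subset X$ be holomorphic spheres whose areas, and whose integrals $\int_{S_n\cap\{a=s\}}\lambda$ for $s\le0$, are uniformly bounded. Then a subsequence converges to a holomorphic building of genus zero.*

Such a building is a tree of punctured spheres. It has a top level in $X$ and finitely many lower levels in $\mathbb R\times S^3$. Its components are joined at nodes, and along periodic orbits that match the negative ends of each level with the positive ends of the next. The top level is the limit of $S_n$ over compact subsets of $X$. Each lower component is a $C^\infty_{\rm loc}$ limit of pieces of $S_n$ translated upwards by amounts tending to infinity.

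## 3. Proof of Theorem 1.2

Theorem 1.5 shows that (1) implies (2). It also shows that under (2) the orbit bounds some disk-like global surface of section. So it remains to prove the following statement, in which $\lambda$ may be degenerate.

**Proposition 3.1.** *Let $P$ be a symmetric Hopf orbit with $\mu_{\rm CZ}(P)\ge3$ that bounds a disk-like global surface of section $\mathfrak D$. Then $P$ bounds two invariant ones whose union is a smoothly embedded two-sphere containing $\mathrm{Fix}(\rho)$.*

*Proof.* **Step 1: blowing up.** Write $z=re^{2\pi i\vartheta}$ in tubular coordinates around $P$. Replace each point of $P$ by the circle of lines in its normal plane. This gives a closed manifold $N$ containing a torus $E$ with $N\setminus E=S^3\setminus P$. Near $E=\{r=0\}$ it has coordinates $(\tau,r,\vartheta)$, with $|r|$ small, modulo
$$(\tau,r,\vartheta)\sim(\tau,-r,\vartheta+\tfrac12).$$
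The flow and $\rho$ preserve $P$, so they lift smoothly to $N$ and act on $E$ by their derivatives. We still write $R$ for the generator of the flow.

By (2.2) there is a smooth map $\theta_0\colon S^3\setminus P\to\mathbb R/\mathbb Z$ which equals $\vartheta-\tau$ near $P$ and whose degree on any loop is the linking number with $P$. The form $\eta=d\theta_0$ extends to a closed form on $N$.

**Step 2: the flow winds around $P$.** Put
$$\Delta(x,t)=\int_0^t\eta(R)(\phi^s(x))\,ds .$$
We claim that $\sup_{t>0}\Delta(x,t)=\infty$ for every $x\in N$.

For $x\in E$, the mean growth of $\Delta$ per period of $P$ is $\mathrm{rot}(P)-1$, which is positive by (2.1).

Now let $x\notin E$, and orient $\mathfrak D$ so that $\partial\mathfrak D=P$. Since $\int_{\mathfrak D}d\lambda>0$, the flow crosses the interior of $\mathfrak D$ positively. Take the trajectory of $x$ from its first to its $(k+1)$-st crossing, and close it by a path in the interior of $\mathfrak D$. The integral of $\eta$ over this loop is $k$. The closing path contributes a bounded amount, because the compact disk $\mathfrak D$ lifts continuously to $N$ and $\eta$ has a continuous primitive on it. This proves the claim.

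By compactness there is $t_0$ such that every $x$ has a time $t\in(0,t_0]$ with $\Delta(x,t)>1$. Concatenating such time intervals gives
$$\Delta(x,t)\ge t/t_0-1-t_0\max|\eta(R)|\qquad (x\in N,\ t\geq 0).$$
Hence $\Delta(\cdot,T)>0$ on all of $N$ for some $T>0$.

**Step 3: averaging.** Define closed forms on $N$ by
$$\bar\eta=\frac1T\int_0^T(\phi^t)^*\eta\,dt,\qquad \beta=\frac12\left(\bar\eta-\rho^*\bar\eta\right).$$
Then $\rho^*\beta=-\beta$. We check three further properties.

* *$\beta(R)>0$ on $N$.* Indeed, $\bar\eta(R)=\Delta(\cdot,T)/T>0$ and $\rho_*R=-R$.
* *$\beta(\partial_\vartheta)>0$ on $E$.* The form $\eta$ has this property. The flow permutes the circles $\{\tau=\mathrm{const}\}\subset E$ and preserves their orientations. The map $\rho$ permutes them and reverses their orientations, since it is anti-symplectic on $\xi$.
* *$\beta=\eta+dg$ for a smooth function $g$ on $N$.* The map $\rho$ preserves the orientation of $S^3$ and reverses that of $P$, so it changes the sign of linking numbers with $P$. Hence $\beta-\eta$ is exact on $N\setminus E$. It is also exact on a tubular neighborhood of $E$, where every loop, run twice, can be moved off $E$. The two open sets have connected intersection, so the primitives can be matched.

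Put $\theta=\theta_0+g$. Then $\theta\circ\rho+\theta$ is constant. After adding a constant to $g$, the map $\theta$ satisfies (1.1).

**Step 4: the two disks.** Let $\mathfrak D_c=P\cup\theta^{-1}(c)$ for $c=0,\frac12$. By (1.1) both sets are invariant, and their union contains $\mathrm{Fix}(\rho)$.

For small $|r|$, the circle map $\vartheta\mapsto\vartheta-\tau+g(\tau,r,\vartheta)$ has degree one and positive derivative. It therefore has a unique zero $\sigma(\tau,r)$, which is smooth in $(\tau,r)$. The map
$$(\tau,r)\mapsto\big(\tau,\,re^{2\pi i\sigma(\tau,r)}\big)$$
smoothly embeds an annulus in $S^3$. Near $P$, its half $r\ge0$ is $\mathfrak D_0$ and its half $r\le0$ is $\mathfrak D_{1/2}$. So $\mathfrak D_0$ and $\mathfrak D_{1/2}$ are compact smooth surfaces with boundary $P$, and their union is smooth.

Since $d\theta(R)$ is bounded below by a positive constant, both are global surfaces of section. The flow of $R/\beta(R)$ is complete and permutes the fibers of $\theta$, so $\theta$ is a fibration. It induces an isomorphism of fundamental groups because $P$ is unknotted. Its fibers are thus connected and simply connected, and both surfaces are disks. ∎

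## 4. Proof of Theorems 1.3 and 1.4

A diagonal unitary map preserves $\lambda_0$ and conjugates (1.2) to complex conjugation. We therefore assume $\rho(z)=\bar z$. Except in Subsection 4.3, $\lambda$ is non-degenerate.

Identify $\mathbb R\times S^3$ with $\mathbb C^2\setminus\{0\}$ by $(a,x)\mapsto\sqrt{e^af(x)}\,x$, so that $\lambda_0=e^a\lambda$. Take a round open ball $B$ centered at $0$ and containing $\{a\le1\}$. Compactify it to $\mathbb{CP}^2=B\cup\ell_\infty$, with Fubini–Study form $\omega$ equal to $d\lambda_0$ on $B$. Let $A$ be the area of $\ell_\infty$. The involution $\rho$ extends as complex conjugation, with fixed set $\mathbb{RP}^2$.

On $X=\mathbb{CP}^2\setminus\{0\}$ choose any $\omega$-compatible $J$ with $\rho^*J=-J$ which is standard near $\ell_\infty$ and is as in Subsection 2.3 on $\{a\le1\}$. For $n\ge1$, choose a compatible $J_n$ on all of $\mathbb{CP}^2$ with $\rho^*J_n=-J_n$ which equals $J$ on $X\setminus\{a<-n\}$. Such structures are obtained from $\rho$-invariant metrics by polar decomposition.

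### 4.1. Lines and their limits

A *line* is a $J$-holomorphic sphere of degree one contained in $X$. It is $J_n$-holomorphic for large $n$, hence embedded. Two distinct lines meet in exactly one point. For example, $\ell_\infty$ is a line.

**Lemma 4.1.** *For every $q\in\ell_\infty\cap\mathbb{RP}^2$ and every $n\geq1$, there is a $\rho$-invariant line through $q$ on which $\min a=-n$.*

*Proof.* For $p\in\mathbb{RP}^2\setminus\{q\}$, the $J_{n+1}$-sphere of degree one through $p$ and $q$ is $\rho$-invariant by uniqueness. Move $p$ from a point of $\ell_\infty$ to the origin. The sphere moves continuously from $\ell_\infty$ to a sphere through the origin. At some moment $\min a=-n$, and then the sphere is $J$-holomorphic. ∎

**Lemma 4.2.** *Let $S$ be a line and $s\le0$ a regular value of $a|_S$. Then $S\cap\{a\le s\}$ is a union of disjoint disks. Each is bounded by a positively transverse knot with $sl=-1$. Moreover, $\int_{S\cap\{a=s\}}\lambda\le A$.*

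*Proof.* We may assume $S\ne\ell_\infty$. Since $\lambda\circ J=da$, the form $\lambda$ is positive on the oriented boundary of $S\cap\{a\le s\}$. By Stokes' theorem, a component of $S\setminus\{a\le s\}$ lying in $B$ would have non-positive area. So every component meets $\ell_\infty$, and there is only one. Its complement in the sphere $S$ consists of disks.

Let $D$ be one of these disks, and let $\nu$ be an outward tangent field along $\partial D$. The complex frame $(\nu,Z)$ is homotopic to the frame $(\partial_a,Z)$, which extends over $D$. Hence the obstructions to extending $\nu$ in $TD$ and $Z$ in the normal bundle add up to zero. The first is $\chi(D)=1$. The second is $sl(\partial D)$, since $D$ is embedded.

Finally, $\int_{S\cap\{a=s\}}\lambda$ is non-decreasing in $s$, because $d\lambda\ge0$ on complex tangent lines. For regular $s\in[0,1]$ it equals $e^{-s}\int_{S\cap\{a\le s\}}\omega\le A$. ∎

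Let $S_n$ be lines through a point $q\in\ell_\infty$ with $\min a|_{S_n}\to-\infty$. By Lemma 4.2 and Theorem 2.3, a subsequence converges to a building with at least one lower level. We describe its shape.

By Stokes' theorem, a top component that misses $\ell_\infty$ has zero area. So every non-constant top component has positive intersection number with $\ell_\infty$. These numbers add up to one, so there is exactly one such component $C$. It has negative ends, and it meets $\ell_\infty$ only once, transversely, at $q$. In particular it is somewhere injective. We call $C$ a *limit curve through $q$*, and identify it with its image.

Each non-constant lower component has a positive end, by the maximum principle. Following positive ends upwards connects it to $C$. Since the building is a tree, there are no nodes, and each lower component has exactly one positive end. In particular, $S_n\to C$ smoothly over compact subsets of $X$.

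Intersections are positive and persist in the approximating lines. Therefore:

$(*)$ *Two distinct curves, each a line or a limit curve, meet at most once, and then transversely.*

### 4.2. The existence of a symmetric Hopf orbit

**Lemma 4.3.** *If an end of a limit curve $C$ is asymptotic to a cover of a simply covered orbit $Q$, then $Q$ is unknotted and $-sl(Q)\le\mathrm{rot}(Q)$.*

*Proof.* Let $C$ arise from lines $S_n$ through $q$. By $(*)$ we have $S_n\cap C=\{q\}$. Upward translates of the given end of $C$ converge to a cover of $\mathbb R\times Q$. An isolated intersection of a lower component with $\mathbb R\times Q$ would therefore give a second point of $S_n\cap C$ for large $n$. So every lower component is contained in $\mathbb R\times Q$ or disjoint from it.

Among the lower components whose positive end covers $Q$, choose one, $v$, on the lowest possible level. Say it is asymptotic to $Q^k$. None of its negative ends covers $Q$. A non-constant curve in $\mathbb R\times Q$ has a negative end by Stokes' theorem, so $v$ is disjoint from $\mathbb R\times Q$. By the choice of $v$, the components below it also avoid $\mathbb R\times Q$, and their asymptotic orbits avoid $Q$.

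Cut off the positive end (2.3) of $v$ at a large $s$. Project the rest of $v$, together with all its descendants in the tree, to $S^3$. These pieces glue along their asymptotic orbits to a continuous disk in $S^3\setminus Q$ with boundary $t\mapsto(kt,U(s,t))$. Since $k\ge1$, the loop theorem shows that $Q$ is unknotted. The boundary loop has linking number zero with $Q$, so (2.2) and Theorem 2.2 give
$$-k\,sl(Q)=\mathrm{wind}\,U(s,\cdot)\le k\,\mathrm{rot}(Q).\qquad∎$$

**Lemma 4.4.** *Every uncountable set of limit curves has a member whose asymptotic orbits $Q_1^{m_1},\dots,Q_k^{m_k}$ satisfy*
$$m_i\,\mathrm{rot}(Q_i)\le1+d_i$$
*for some integers $d_i\ge0$ with $\sum_i d_i\le1$. If all members pass through the same point of $\ell_\infty$, one can take every $d_i=0$.*

*Proof.* For each member choose an integer $n_0>0$ such that its part in $\{a\le-n_0\}$ consists of disjoint embedded ends (2.3), given by functions $U_1,\dots,U_k$. There are only countably many periodic orbits. So uncountably many members share the same $n_0$ and the same list $Q_1^{m_1},\dots,Q_k^{m_k}$.

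The space of continuous maps $[-n_0-1,-n_0]\times\mathbb R/\mathbb Z\to\mathbb C^k$ is separable. Hence one of these members, $C$, has other members $C'$ for which all the differences $V_i=U_i'-U_i$ are as small as we like on this annulus.

The zeros of $V_i$ are intersections of two holomorphic graphs in the $m_i$-fold cover of a neighborhood of $\mathbb R\times Q_i$. Since $C\ne C'$, they are isolated and positive. Thus $\mathrm{wind}\,V_i(s,\cdot)$ is non-decreasing in $s$. Fix $s\in(-n_0-1,-n_0)$ at which no $V_i$ has a zero. By Theorem 2.2,
$$m_i\,\mathrm{rot}(Q_i)\le\mathrm{wind}\,V_i(s,\cdot). \tag{4.1}$$

Let $K_i$ and $K_i'$ be the slices of the $i$-th ends of $C$ and $C'$ at height $s$. If $V_i$ is small compared with the distance between the strands of $K_i$, then $K_i'$ is the push-off of $K_i$ along $V_i$. The framing of $K_i$ by a constant vector in the coordinate $z$ is homotopic to the framing by $Z$, as one sees by letting the height tend to $-\infty$. Therefore
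$$d_i:=\mathrm{lk}(K_i,K_i')=sl(K_i)+\mathrm{wind}\,V_i(s,\cdot). \tag{4.2}$$

Approximate $C$ and $C'$ by distinct lines $S$ and $S'$. By Lemma 4.2, knots $C^1$-close to the $K_i$ bound disjoint disks $D_i\subset S\cap\{a\le s\}$, and $sl(K_i)=-1$. Likewise we get disks $D_i'\subset S'$. Then
$$d_i=D_i\cdot D_i'\ge0,\qquad \sum_id_i\le S\cdot S'=1 .$$
If $C$ and $C'$ pass through the same point of $\ell_\infty$, then $S$ and $S'$ meet only there, and every $d_i$ vanishes. Combining (4.1) and (4.2) finishes the proof. ∎

**Proposition 4.5.** *There is a Hopf orbit $P$ of period at most $A$ for which one of the following holds.*

* *$\mu_{\rm CZ}(P)=2$.*
* *$P$ is symmetric, $\mu_{\rm CZ}(P)\in\{3,4\}$, and some limit curve has a single end, asymptotic to $P$.*

*Proof.* Lemma 4.1 gives a $\rho$-invariant limit curve through each point of the circle $\ell_\infty\cap\mathbb{RP}^2$. These curves are distinct, since each meets $\ell_\infty$ once. Let $C$ be the one provided by Lemma 4.4. By Lemma 4.3 the orbits $Q_i$ are unknotted. Bennequin's inequality and the two lemmas give
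$$1\le-sl(Q_i)\le\mathrm{rot}(Q_i)\le m_i\,\mathrm{rot}(Q_i)\le1+d_i\le2. \tag{4.3}$$
As $sl(Q_i)$ is odd, every $Q_i$ is a Hopf orbit. Its period is at most $A$ by Lemma 4.2.

If $\mathrm{rot}(Q_i)=1$ for some $i$, then $\mu_{\rm CZ}(Q_i)=2$. Otherwise (4.3) forces $d_i=m_i=1$ for all $i$. Since $\sum d_i\le1$, the curve $C$ then has a single end. Its limit $Q_1$ is symmetric because $C$ is invariant. It has index $3$ or $4$ because $1<\mathrm{rot}(Q_1)\le2$. ∎

This proves Theorem 1.3 for non-degenerate $\lambda$, since a Hopf orbit of index $2$ is symmetric by hypothesis.

### 4.3. The dynamically convex case

We pass to a limit of orbits, as in [HWZ4, Kim]. This needs the reversible form of a standard genericity statement (compare [Rob]), which we prove for completeness.

**Lemma 4.6.** *Among positive $\rho$-invariant functions $f$, those for which $f\lambda_0$ is non-degenerate are $C^\infty$-dense.*

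*Proof.* We must prevent the linearized return map of each simply covered orbit from having trace in the countable set $2\cos(2\pi\mathbb Q)$. Fix a value $c$ in this set. Consider triples (function, initial point, minimal period) of two kinds: those describing non-symmetric orbits, and those with initial point on $\mathrm{Fix}(\rho)$. Every symmetric orbit meets $\mathrm{Fix}(\rho)$, since $\rho$ reverses its orientation.

Both spaces of triples are second countable. By Baire's theorem it suffices to work near one triple, with orbit $Q$, and to exclude trace $c$ for nearby triples of the same kind on an open dense set of nearby $f$. Openness holds if the initial points range over a small compact set. We prove density.

Let $h$ be the transition map between two small transversal disks along an orbit arc, written in area-preserving coordinates. Let $G$ be an area-preserving affine map close to the identity. A small change of $f$ near an interior point of the arc replaces $h$ by $G\circ h$ on the compact set under consideration. Indeed, in symplectic flow-box coordinates on $\mathbb C^2$, one replaces the star-shaped hypersurface defined by $f$ with the graph of a small cut-off Hamiltonian. We also make the mirror image of this change. In both cases below it is supported away from the arc.

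If $Q$ is not symmetric, let $h$ be the full return map. Call $G$ bad if $Gh(x)=x$ and $\operatorname{tr}d(Gh)(x)=c$ for some $x$.

If $Q$ is symmetric, take invariant transversal disks at its two points on $\mathrm{Fix}(\rho)$, with coordinates in which $\rho$ is complex conjugation $I$. Let $h$ be the transition map along half of $Q$. The return map is $Ih^{-1}Ih$, and nearby symmetric orbits correspond to real $x$ with $h(x)$ real. For $M=(m_{ij})\in SL_2(\mathbb R)$ we have $\operatorname{tr}(IM^{-1}IM)=4m_{11}m_{22}-2$. Call $G$ bad if, for some real $x$, the point $Gh(x)$ is real and this trace equals $c$ for $M=d(Gh)(x)$.

In both cases $G$ is a smooth function of the pair $(x,Gh(x))$ and the matrix $d(Gh)(x)$. For bad $G$, the pair has two free parameters and the matrix lies in a proper algebraic subset of $SL_2(\mathbb R)$. So the bad $G$ form a null set in the five-dimensional group of area-preserving affine maps. ∎

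Let $\lambda$ be dynamically convex. Choose non-degenerate forms $\lambda_j\to\lambda$ by Lemma 4.6. The same ball $B$ serves for all large $j$, so Proposition 4.5 gives Hopf orbits $P_j$ of $\lambda_j$ with uniformly bounded periods. A subsequence converges smoothly to a periodic orbit $P$ of $\lambda$. By lower semicontinuity,
$$3\le\mu_{\rm CZ}(P)\le\mu_{\rm CZ}(P_j)\le4$$
for large $j$. Hence these $P_j$ are symmetric, and so is $P$.

By (2.1) we have $\mathrm{rot}(P)\le2$, while every periodic orbit of $\lambda$ has rotation number greater than $1$. Thus $P$ is simply covered. It is then transversely isotopic to $P_j$ for large $j$, so it is a Hopf orbit. This completes the proof of Theorem 1.3. ∎

### 4.4. The existence of an invariant global surface of section

**Proposition 4.7.** *Suppose that $\lambda$ is non-degenerate and has no Hopf orbit of index $2$. Then the orbit $P$ of Proposition 4.5 links positively with every geometrically distinct periodic orbit.*

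*Proof.* Let $C$ be a limit curve whose only end is at $P$, and let $q$ be its point on $\ell_\infty$. Let $\mathcal C$ be the set of all limit curves through $q$. It is countable: otherwise Lemma 4.4 would give (4.3) with $d_i=0$, hence a Hopf orbit of index $2$. Let $Y\subset X$ be the complement of the curves in $\mathcal C$. A generic path in a four-manifold misses countably many surfaces. So $Y$ and all the sets $Y\cap\{a<-n\}$ are connected.

*Every point of $Y$ lies on a line through $q$.* The set of points of $Y$ that do contains $\ell_\infty\setminus\{q\}$, and it is open in $Y$ by Theorem 2.1. Suppose that such points converge to $p\in Y$. On their lines $a$ is uniformly bounded below, since otherwise $p$ would lie on a member of $\mathcal C$. By Theorem 2.1, applied to one $J_n$, these lines converge to a line through $p$. So the set is also closed in $Y$.

*We have $\mathcal C=\{C\}$.* Let $\pi\colon Y\to\mathbb P(T_qX)$ assign to $p$ the tangent at $q$ of the line through $p$ and $q$. This map is continuous, so
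$$\bigcap_n\overline{\pi(Y\cap\{a<-n\})}$$
is connected, being a nested intersection of compact connected sets. By Theorem 2.3 and $(*)$, it is exactly the set of tangents at $q$ of members of $\mathcal C$. It is therefore countable, and hence a single point. By $(*)$, distinct members have distinct tangents. So $\mathcal C=\{C\}$.

Now let $y$ be a point on a periodic orbit $Q$ disjoint from $P$. For large $n$ the point $(-n,y)$ is not on $C$, so it lies on a line $S_n$ through $q$. A subsequence of these lines has limit curve $C$. Fix $s$ so negative that $C\cap\{a\le s\}$ is an end (2.3) inside a tube around $P$ that misses $Q$. For large $n$, Lemma 4.2 shows that $D=S_n\cap\{a\le s\}$ is a single disk, with boundary homotopic to $P$ in that tube. It contains $(-n,y)$. Hence $\mathrm{lk}(P,Q)=D\cdot(\mathbb R\times Q)>0$. ∎

*Proof of Theorem 1.4.* There is a symmetric orbit $P$ of index $3$ or $4$ satisfying condition (2) of Theorem 1.2. This follows from Theorem 1.3 in the dynamically convex case, and from Propositions 4.5 and 4.7 in the other case. So $P$ bounds an invariant disk-like global surface of section.

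The return map of the open disk preserves the area form $d\lambda$, which has finite total area. It is reversed by $\rho$, which acts on the disk as a reflection. As in [Kim], we conclude with Kang's theorem [Ka, Corollary 1.2]: such a map has either one symmetric fixed point and no other periodic point, or infinitely many symmetric periodic points. Its symmetric periodic orbits correspond to the symmetric periodic Reeb orbits other than $P$. ∎
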